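# The Shortest Nonlocal Tails of Hamiltonian Structures of Homogeneous Egorov Systems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A diagonal system of hydrodynamic type
$$r^i_t=v^i(r)\,r^i_x,\qquad i=1,\dots,N,\tag{1}$$
can have local Hamiltonian structures, which correspond to flat metrics [5], and nonlocal ones [6, 11]. The nonlocal part of the operator is called its *tail*. The number of terms in the tail is the codimension of a submanifold with flat normal bundle that carries the metric.

Pavlov and Tsarev [14] studied Egorov systems with Galilean and scaling symmetry. Such a system has two flat metrics, $g^{ii}$ and $r^ig^{ii}$. They proved that $(r^i)^2g^{ii}$ gives a third structure if a certain matrix $B$ is semisimple, and they described the cases of zero and constant curvature. Romano [16] extended the flatness criterion to nonsemisimple Frobenius manifolds. Further structures were constructed by Alekseev [1] for the Whitham equations, by Maltsev [10] from recursion operators, and by Gibbons, Lorenzoni and Raimondo [7] for reductions of the Benney chain. These papers exhibit particular tails. A metric does not determine its tail [8], and we know of no earlier result that finds the shortest one beyond the cases of zero and constant curvature.

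Here we study the least length $\ell(f)$ of a tail for an arbitrary metric $f_i(r^i)g^{ii}$. We drop the semisimplicity of $B$. For the lower bounds we assume that the Stokes matrix $S$ of the system is indecomposable. This holds for all nonsplitting systems with nonresonant $B$ and for the four physical families of [14]. The results are as follows.

- The length $\ell(f)$ is finite exactly when all $f_i$ are one and the same rational function $f(\lambda)$ (Theorem 6).
- For the third structure, $\ell(\lambda^2)=\min_c\operatorname{rank}(B^2-c)$ (Theorem 5).
- In general $\ell(f)=\kappa\deg f+O(1)$, where $\kappa=\min_\zeta\operatorname{rank}(S^T-\zeta S)$ (Theorem 6).
- For a generic system, $\ell(f)$ is given by a closed formula for every $f$ (Theorem 7). The same is true for the averaged nonlinear Schrödinger equation and the Benney–Zakharov system (Theorem 8).

For a general resonant $B$ we obtain only the first three statements.

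We now recall the facts used below. Throughout, $N\ge2$, and all functions are holomorphic or meromorphic in a small polydisc on which $r^i\ne r^k$. Thus the lower bounds also apply to real analytic structures, while the shortest tails may be complex.

The metric of an Egorov system is $g^{ii}=H_i^{-2}$, and its commuting flows have velocities $\bar H_i/H_i$. Here $H$ and $\bar H$ are solutions of
$$\partial_kH_i=\beta_{ik}H_k,\qquad i\ne k,\tag{2}$$
and $\beta_{ik}=\beta_{ki}$. We consider *homogeneous* systems, for which
$$\partial_j\beta_{ik}=\beta_{ij}\beta_{jk}\ \ (i,j,k\text{ distinct}),\qquad \delta\beta_{ik}=0,\qquad \hat R\beta_{ik}=-\beta_{ik},\tag{3}$$
where $\delta=\sum\partial_k$ and $\hat R=\sum r^k\partial_k$. A system is *nonsplitting* if no $\beta_{ik}$ with $i\neq k$ vanishes identically. Put $\beta_{ii}=0$, $U=\operatorname{diag}(r^i)$ and $B=[\beta,U]$. The skew-symmetric matrix $B$ is the transpose of the one in [14], and its conjugacy class is constant. It is *nonresonant* if no two of its eigenvalues differ by a nonzero integer.

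By [6], the metric $f_i(r^i)g^{ii}$ defines a Hamiltonian structure with a tail of length $L$ if and only if
$$Q_{ik}(f):=\sum_jf_j\partial_j\beta_{ik}+\tfrac12(f_i'+f_k')\beta_{ik}=\sum_{\alpha,\alpha'=1}^L\varepsilon_{\alpha\alpha'}H^\alpha_iH^{\alpha'}_k,\qquad i\ne k.\tag{4}$$
Here the $H^\alpha$ solve (2), and $\varepsilon$ is a constant symmetric matrix. The tail is built from the flows with velocities $H_i^\alpha/H_i$. Note that $Q_{ik}(f)$ is the Lie derivative of $\beta_{ik}\sqrt{dr^i\,dr^k}$ along $\sum f_j\partial_j$.

**Definition 1.** The number $\ell(f)\le\infty$ is the least $L$ for which (4) holds on some nonempty open set.

By (3), $Q(1)=Q(\lambda)=0$, so adding a linear function to $f$ does not change $\ell(f)$. For a rational function $f$, let $m$ be the number of its finite poles, counted with multiplicity, and let $n\ge0$ be the order of its pole at infinity. Then $\deg f=m+n$.

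We also need the equation
$$\frac{d\Psi}{dz}=\Big(U+\frac Bz\Big)\Psi\tag{5}$$
(see [3, 4]). It has a unique formal solution $W(z)e^{zU}$ with $W=1+W_1z^{-1}+\cdots$. The matrix $W_1-\beta$ is diagonal, and $W(z)W(-z)^T=1$. The Stokes matrix $S$ is constant and, for a suitable ordering of the indices, unitriangular. The monodromy $M$ around $z=0$ is conjugate to $S^TS^{-1}$.

Let $E_k$ be the diagonal matrix units and put $P_k=WE_kW^{-1}$. For a set of indices $I$, let $E_I$ and $P_I$ be the corresponding sums. The series $P_I$ converges exactly when its two sectorial sums agree, that is, when $[E_I,S]=0$.

**Definition 2.** The system is *indecomposable* if $P_I$ diverges for every nonempty proper subset $I$. We put
$$\gamma=\max_\zeta\dim\ker(M-\zeta),\qquad \kappa=N-\gamma .$$

An indecomposable system has $\kappa\ge1$, since a scalar $M$ forces $S=1$.

A convergent $P_I$ solves $dP/dz=[U+B/z,P]$. It is therefore a polynomial $\sum P^{(j)}z^{-j}$, with
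$$[U,P^{(j+1)}]+[B,P^{(j)}]+jP^{(j)}=0,\qquad P^{(0)}=E_I.\tag{6}$$
If $B$ is nonresonant, the equation for the top coefficient shows that $P_I=E_I$ and $[B,E_I]=0$. Hence a nonsplitting system with nonresonant $B$ is indecomposable.

## 2. Hamiltonian Structures as Pseudodifferential Operators

We write $z$ for the derivation $\delta$ and consider matrix operators $\mathcal A=\sum_{j\le j_0}a_j(r)z^j$, with $za=az+\delta a$. (For the use of $\delta$ in the theory of Egorov systems, see [13].) The adjoint is defined by $a^*=a^T$ and $z^*=-z$, and $\operatorname{res}\mathcal A=a_{-1}$.

Put $V_k=[\beta,E_k]$ and $D_k=E_kz+V_k$. System (2) is equivalent to $\partial_kH=D_kH$. Equations (3) give
$$\partial_kV_j-\partial_jV_k=[V_k,V_j],\tag{7}$$
so the operators $\partial_k-D_k$ commute.

**Definition 3.** An operator $\mathcal A$ is *horizontal* if $\nabla_k\mathcal A:=\partial_k\mathcal A-[D_k,\mathcal A]=0$ for all $k$. Its *rank* $\operatorname{rk}\mathcal A$ is the generic rank of the infinite block matrix
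$$T_{ab}=\operatorname{res}\big(z^a\mathcal A(-z)^b\big),\qquad a,b\ge0 .$$

The rank plays the role of the singular degree of [2]. Put $F=\operatorname{diag}(f_i(r^i))$ and $\mathcal A_f=Fz+\frac12F'+[\beta,F]$.

**Theorem 1.** *The length $\ell(f)$ is the least rank of a horizontal skew-adjoint operator with differential part $\mathcal A_f$.*

*Proof.* The terms of $\nabla_k\mathcal A_f$ that contain $z$ cancel, which leaves
$$[\partial_k\beta,F]-[V_k,[\beta,F]]+f_k'V_k-E_k[\beta,F']-\tfrac12[V_k,F'].$$
By (7), the first two terms give $[\sum f_j\partial_j\beta,E_k]$. The other three give $\frac12[F'\beta+\beta F',E_k]$. Hence
$$\nabla_k\mathcal A_f=[Q(f),E_k].\tag{8}$$

For columns $H$ and $\tilde H$ we have $D_k\circ H=D_k(H)+E_kHz$ and $\tilde H^TD_k=z\tilde H^TE_k-D_k(\tilde H)^T$. If both columns solve (2), it follows that $\nabla_k(Hz^{-1}\tilde H^T)=[H\tilde H^T,E_k]$. Thus (4) makes
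$$\mathcal A=\mathcal A_f-\sum\varepsilon_{\alpha\alpha'}H^\alpha z^{-1}(H^{\alpha'})^T\tag{9}$$
horizontal. This operator is skew-adjoint. Its rank is at most $L$, because $T_{ab}=-\sum\varepsilon_{\alpha\alpha'}\delta^aH^\alpha(\delta^bH^{\alpha'})^T$.

Conversely, let $\mathcal A$ be horizontal and skew-adjoint, with differential part $\mathcal A_f$ and rank $L$. By (8), the differential part of $\nabla_k\mathcal A=0$ reads $[Q(f)+T_{00},E_k]=0$. So $Q(f)=-T_{00}$ off the diagonal. The matrix $T$ is symmetric and satisfies
$$\partial_kT=\mathbf D_kT+T\mathbf D_k^T,\qquad (\mathbf D_kJ)_a=E_kJ_{a+1}+V_kJ_a .$$
Near a generic point, the columns of $T$ therefore span a bundle of rank $L$ that is preserved by the flat connection $\partial_k-\mathbf D_k$. Choose a basis $J^\alpha$ of parallel sections. Then $T=-\sum\varepsilon_{\alpha\alpha'}J^\alpha(J^{\alpha'})^T$ with $\varepsilon$ constant and symmetric. The columns $H^\alpha=J_0^\alpha$ solve (2), and (4) follows. ∎

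Next we describe all horizontal operators. Put $X=U+Bz^{-1}$. It is horizontal, since $Xz+\frac12=\mathcal A_\lambda$. The coefficients of $W$ are annihilated by $\delta$, and (5) says that $XW=WU$ as operators. Thus $X$ is an operator of Orlov–Schulman type [12].

Write $W^{-1}(\partial_k-D_k)W=\partial_k-C_k(z)$. This operator commutes with $U$, so the matrix $C_k$ satisfies $[C_k,U]+dC_k/dz=E_k$. Hence $C_k-E_kz$ is independent of $z$, and it equals $V_k+[E_k,W_1]=0$.

Consequently, $\mathcal A$ is horizontal exactly when $A=W^{-1}\mathcal AW$ satisfies $\partial_kA=[E_kz,A]$. For $i\ne j$, comparing orders in $\partial_iA_{ij}=zA_{ij}$ gives $A_{ij}=0$. So the horizontal operators are the operators $W\operatorname{diag}(A_1,\dots,A_N)W^{-1}$ in which the coefficients of $A_i$ depend only on $r^i$. All of them commute with the $P_k$.

Let $\mathbb K\subset\mathbb C(\lambda)((z^{-1}))$ be the skew field of fractions of the Weyl algebra with $[z,\lambda]=1$. For $A\in\mathbb K$ put
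$$\rho(A)=W\operatorname{diag}\big(A(r^i,z)\big)W^{-1}.$$
The map $\rho$ is a homomorphism that respects adjoints, with $\rho(z)=z$ and $\rho(\lambda)=X$. If $A=fz+\cdots$ is skew-adjoint, then $\rho(A)$ has differential part $\mathcal A_f$.

To compute ranks, we restrict to a line $r=r_0+\tau(1,\dots,1)$. On it $z=d/d\tau$, $U=U_0+\tau$, and $B$ is constant. Operators regular at $\tau=0$ act on $\mathcal V=\mathbb C^N((z^{-1}))$ by the rule $\tau=-d/dz$. In particular, $X$ acts as $-d/dz+U_0+B/z$, which is the operator of (5).

Let $\mathcal V_+=\mathbb C^N[z]$. For $v\in\mathbb C^N$, the coefficient of $z^{-a-1}$ in $\mathcal A(z^bv)$ is $(-1)^bT_{ab}(r_0)v$. Hence, for generic $r_0$,
$$\operatorname{rk}\mathcal A=\dim\mathcal V_+/\mathcal V_{\mathcal A},\qquad \mathcal V_{\mathcal A}=\{v\in\mathcal V_+:\mathcal Av\in\mathcal V_+\}.\tag{10}$$
If $\mathcal A$ has order $k$ and an invertible leading coefficient, it maps $\mathcal V_{\mathcal A}$ onto $\mathcal V_{\mathcal A^{-1}}$ and raises degrees by $k$. Counting elements of degree below a large bound, we obtain
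$$\operatorname{rk}\mathcal A^{-1}=\operatorname{rk}\mathcal A+Nk.\tag{11}$$

## 3. Finite Tails of Indecomposable Systems

A lower bound has to take every possible tail into account. The next theorem makes this an algebraic problem.

**Theorem 2.** *For an indecomposable system, every horizontal operator of the form (9) equals $\rho(A)$ for some $A\in\mathbb K$. Hence $\ell(f)<\infty$ implies that all $f_i$ are the same rational function $f$, and*
$$\ell(f)=\min\{\operatorname{rk}\rho(A):\ A\in\mathbb K,\ A^*=-A,\ A=fz+\cdots\}.\tag{12}$$

*Proof.* We work on a line as above.

*Step 1: the coefficients of $\mathcal A$ are rational in $\tau$.* Define $\pi:\mathcal V\to\mathbb C^N[[\tau]]$ by $\pi(\mathcal V_+)=0$ and $\pi(z^{-j-1})=\tau^j/j!$. This map commutes with the action of differential operators in $\tau$.

The equation for $P_k$ shows that $p_k=\pi(P_k)$ satisfies
$$(\tau+\operatorname{ad}U_0)\,p_k'+(1+\operatorname{ad}B)\,p_k=0 .$$
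This system is Fuchsian, with finite singular set $\Sigma=\{r_0^i-r_0^j\}$. In particular, $p_k$ converges. Let $\mathcal F$ be the differential field generated over $\mathbb C(\tau)$ by the entries of all the $p_k$.

Choose a nonzero scalar differential operator $c$, holomorphic at $\tau=0$, that annihilates all the $H_i^\alpha$. Then $\mathcal D=c\mathcal A$ is a differential operator. For $v\in\mathcal V_{\mathcal A}$ put
$$\xi=\pi(P_kv),\qquad \eta=\pi(P_k\mathcal Av).$$
These columns have entries in $\mathcal F$. Since $[\mathcal A,P_k]=0$, they satisfy $c\eta=\mathcal D\xi$.

We claim that no nonzero row $d$ of differential operators with meromorphic coefficients annihilates all such $\xi$. Suppose that one does. By (10), $d$ maps $\Xi=\sum_k\pi(P_k\mathcal V_+)$ into a finite-dimensional space. After multiplying $d$ on the left by a scalar operator, we may assume that $d\,\Xi=0$.

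The space $\Xi$ is stable under $d/d\tau$, so its annihilator is stable under $d\mapsto[z,d]$. Take a nonzero row in the annihilator with the fewest nonzero coefficients, one of them equal to $1$. Its coefficients are then constant. So all the rows $d(z)P_k(z)$ are polynomial, and one of them, $y(z)$, is nonzero. Since $P_k=w(z)w(-z)^T$ for the $k$th column $w$ of $W$, we get
$$P_k=\frac{y(-z)^Ty(z)}{y(z)\,y(-z)^T}.$$
This series converges, which contradicts indecomposability. The claim is proved.

Fix a row index $i$. The conditions $\tilde c\,\eta_i=\tilde d\,\xi$, for all pairs $(\xi,\eta)$, are linear equations over $\mathcal F$ for the coefficients of $\tilde c$ and $\tilde d$. They have the nonzero solution $(c,\mathcal D_i)$, so they have a nonzero solution over $\mathcal F$. By the claim, $\tilde c\ne0$. Choose nonzero scalar differential operators with $ec=\tilde e\tilde c$. Then $e\mathcal D_i-\tilde e\tilde d$ annihilates every $\xi$, so it vanishes. Hence the $i$th row of $\mathcal A$ is $\tilde c^{-1}\tilde d$, and every coefficient $a(\tau)$ of $\mathcal A$ lies in $\mathcal F$.

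Moving the base point along the line does not change the $P_k$. Therefore $a(\tau+s)\in\mathcal F$ for small $s$. Choose $s$ so that $\Sigma\cap(\Sigma+s)=\varnothing$. The function $a$ continues meromorphically along all paths that avoid $\Sigma$, and also along all paths that avoid $\Sigma+s$. So it is single-valued on $\mathbb C$. A monodromy-invariant element of the Picard–Vessiot field of a Fuchsian system is rational, by Schlesinger's density theorem [15, Theorem 5.8]. Thus $a\in\mathbb C(\tau)$.

The condition that $c\mathcal A$ be differential is now a linear system over $\mathbb C(\tau)$ for the coefficients of $c$. We may therefore take $c\in\mathbb C(\tau)[z]$. So the entries of $\mathcal A$ are fractions of elements of $\mathbb C[\tau,z]$.

*Step 2: all the $A_i$ coincide.* Put $\mathbb L=\mathbb C((z^{-1}))$. The skew field of fractions $\mathbb L(\tau)$ of $\mathbb L[\tau]$ embeds both in $\mathbb C(\tau)((z^{-1}))$ and in $\mathbb L((\tau^{-1}))$. The relations $[\mathcal A,P_k]=0$ hold over $\mathbb L(\tau)$, so we may expand them in $\tau^{-1}$. Write
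$$\mathcal A=\sum_{j\le j_0}a_j(z)X^j,$$
where the $a_j$ are matrices over $\mathbb C(z)$. Since $[X,P_k]=0$, each $a_j$ commutes with all the $P_k$. Hence $a_j=\sum_k\alpha_{jk}P_k$, where the eigenvalues $\alpha_{jk}\in\mathbb L$ are algebraic over $\mathbb C(z)$.

If these eigenvalues were not all equal, a spectral projector of $a_j$ would be a nontrivial $P_I$ with algebraic entries. Such a series converges, which is excluded. So $a_j=\alpha_j(z)$ is a rational scalar. It follows that all the $A_i$ equal $A=\sum\alpha_j(z)\lambda^j$.

Finally, $A\in\mathbb L(\lambda)$, so $cA$ is a polynomial in $\lambda$ for some nonzero $c\in\mathbb L[\lambda]$. This is a linear condition on $c$ over $\mathbb C(z)$. We can therefore take $c\in\mathbb C(z)[\lambda]$, and $A\in\mathbb K$. Formula (12) follows from Theorem 1. ∎

The hypothesis cannot be removed. If a nontrivial $P_I$ converges, then $z+zP_I$ is horizontal, skew-adjoint and of finite rank. Its leading coefficient $1+E_I$ is not scalar.

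## 4. Estimates for the Rank

The estimates of this section hold for every homogeneous system. We begin with a local index count in the manner of Malgrange [9].

Let $q=\sum_{j\le m_1}q_j(z)\lambda^j$ with $q_j\in z^j\mathbb C[z]$ and $q_{m_1}\ne0$. Then $\rho(q)=\sum q_jX^j$ is a differential operator in $z$ with polynomial coefficients. Let $K(z_0)$ be its kernel on the space of polar parts $\mathbb C^N((z-z_0))/\mathbb C^N[[z-z_0]]$. Let $s(z_0)$ be the dimension of the kernel of $\rho(q^*)$ on $\mathbb C^N[[z-z_0]]$. Then
$$\dim K(z_0)=s(-z_0)-N\iota,\qquad \iota=\max_j\,(j-\operatorname{ord}_{z_0}q_j).\tag{13}$$

To see this, note that $\rho(q)$ sends $(z-z_0)^{-k}v$ to $(z-z_0)^{-k-\iota}\chi(k)v$ plus less singular terms. The matrix polynomial $\chi$ has a nonzero scalar leading coefficient, so $\chi(k)$ is invertible for large $k$. The index on polar parts is therefore $-N\iota$. The pairing $\operatorname{res}_{z_0}w(-z)^Tv(z)\,dz$ identifies the dual of the cokernel with the kernel of $\rho(q^*)$ at $-z_0$. This proves (13).

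**Theorem 3.** *Let the leading coefficient of a nonzero $A\in\mathbb K$ have $m$ finite poles. Then $\operatorname{rk}\rho(A)\ge\kappa m$. Suppose in addition that $A^*=-A$, that $m$ is odd, that $2\gamma\le N$, and that $-1$ is not an eigenvalue of $M$. Then $\operatorname{rk}\rho(A)\ge\kappa m+\gamma$.*

*Proof.* Write $A=pq^{-1}$, where $p,q\in\mathbb C(z)[\lambda]$ have no common right factor. Then $ap+bq=1$ for some $a,b\in\mathbb C(z)[\lambda]$. Multiplying $p$ and $q$ on the right by a polynomial in $z$, we bring $q$ to the form used above. Let $e$ be its order in $z$. The coefficient of $z^e$ in $q$ is divisible by the denominator of the leading coefficient of $A$. Hence $m_1\ge m$.

For generic $r_0$, the operator $\rho(q)$ is bijective on $\mathcal V$ and raises degrees by $e$. If $v\in\mathcal V_{\rho(A)}$, then
$$\rho(q)^{-1}v=\rho(a)\rho(A)v+\rho(b)v$$
is rational in $z$. So $\mathcal V_{\rho(A)}\subset\rho(q)\mathcal G$, where $\mathcal G$ is the space of rational columns $u$ with $\rho(q)u\in\mathcal V_+$.

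We have $\mathcal G/\mathcal V_+=\bigoplus K(z_0)$, and $\rho(q)\mathcal V_+$ has codimension $Ne$ in $\mathcal V_+$. Using (13) and the inequalities $\iota\ge m_1-\operatorname{ord}_{z_0}q_{m_1}$ and $e\ge\deg q_{m_1}$, we find
$$\operatorname{rk}\rho(A)\ge Ne-\sum_{z_0}\dim K(z_0)\ge\sum_{z_0\in\mathbb C}\big(Nm_1-s(z_0)\big).\tag{14}$$

We view elements of $\mathbb C(z)[\lambda]$ as scalar differential operators with $\lambda=-d/dz$. If $\Psi$ solves (5), then $\rho(q^*)(\Psi\chi)=\Psi\,q^*\chi$ for every scalar $\chi$. For $z_0\ne0$, the number $s(z_0)$ is thus $N$ times the number of independent power series solutions of $q^*\chi=0$. The corresponding term of (14) is a nonnegative multiple of $N$.

At $z_0=0$, factor $q^*$ into irreducible operators over $\mathbb C((z))$. Suppose that the image under $\rho$ of a factor has a nonzero kernel in $\mathbb C^N((z))$. The simple differential module defined by this factor then embeds in the regular singular module (5). So the factor has first order and is equivalent to $\lambda+\nu/z$ for some $\nu$. The kernel of $X+\nu/z$ consists of the single-valued columns $z^\nu\Psi$. Its dimension is $\dim\ker(M-e^{-2\pi i\nu})\le\gamma$. Hence $s(0)\le\gamma m_1$, and (14) gives $\operatorname{rk}\rho(A)\ge\kappa m_1\ge\kappa m$.

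Now make the additional assumptions, and suppose that $\operatorname{rk}\rho(A)<\kappa m+\gamma$. Since $\kappa\ge\gamma$, we have $m_1=m$. By (14), $q^*$ has a full set of power series solutions at each $z_0\ne0$, and $s(0)>\gamma(m-1)$. The last inequality forces every irreducible factor at $0$ to be of the first-order type just described. Thus the monodromy of $q^*$ has determinant $1$ around each $z_0\ne0$, and it has no eigenvalue $-1$ around $0$.

Skew-adjointness gives $q^*p=-p^*q$. Hence $p$ maps solutions of $q$ to solutions of $q^*$, and it does so bijectively because $ap+bq=1$. So $q$ and $q^*$ have the same monodromy. On the other hand, $q^*$ is the Lagrange adjoint of $q$ with $z$ replaced by $-z$. The eigenvalues of the monodromy around $0$ are therefore invariant under inversion, and their product is $1$. We conclude that the monodromy of $q$ along a large circle has determinant $1$.

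We compute this determinant in another way. As $m_1=m$, the operator $\tilde q=q\,q_m^{-1}$ is monic in $\lambda$ and has the expansion
$$\tilde q=b_0(\lambda)+b_1(\lambda)z^{-1}+\cdots .$$
Here $b_0$ is the denominator of the leading coefficient $f$ of $A$, and $\deg b_1<m$. Skew-adjointness gives $A=fz^k+\frac k2f'z^{k-1}+\cdots$ with $k$ odd.

The coefficients of $A\tilde q$ are polynomials in $\lambda$. The second of them is $\frac k2(fb_0)'+f(\frac k2b_0'+b_1)$, and so $b_1=-\frac k2b_0'$. The coefficient of $\lambda^{m-1}$ in $\tilde q$ is thus $\mathrm{const}-\frac{km}{2z}+O(z^{-2})$. It is the logarithmic derivative of the Wronskian. So the determinant equals $e^{-\pi ikm}=-1$, a contradiction. ∎

For the upper bounds we use a symmetric realization of a rational function, a standard device of linear systems theory. Let $\varphi=\varphi_1/\varphi_0$ be in lowest terms, with $\deg\varphi_1<\deg\varphi_0=d$. Equip $\mathcal R=\mathbb C[\lambda]/(\varphi_0)$ with the nondegenerate form
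$$\langle u,u'\rangle=\sum\operatorname{res}\frac{uu'\,d\lambda}{\varphi_0},$$
summed over the finite poles. Let $\Lambda$ be multiplication by $\lambda$. The unit $\varphi_1$ has a square root $\sigma\in\mathcal R$, and $\varphi=\langle\sigma,(\lambda-\Lambda)^{-1}\sigma\rangle$. For any skew-symmetric operator $\Omega$ on $\mathcal R$, the element
$$G=\big\langle\sigma,\big((\lambda-\Lambda)z+\tfrac12+\Omega\big)^{-1}\sigma\big\rangle\in\mathbb K\tag{15}$$
is skew-adjoint, with leading term $\varphi z^{-1}$.

On a generic line, let $Y$ be the $Nd$-dimensional space of solutions $y(\tau)\in\mathbb C^N\otimes\mathcal R$ of
$$\big((U-\Lambda)z+B+\tfrac12+\Omega\big)y=0.\tag{16}$$
Differentiation shows that $y^T(U-\Lambda)y'$ is constant for $y,y'\in Y$. It defines a nondegenerate symmetric form on $Y$.

**Theorem 4.** *Let $Y_0\subset Y$ be a subspace, and let $Z=Y_0\cap Y_0^\perp$. If $\langle\sigma,y\rangle=0$ for all $y\in Y_0$, then*
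$$\operatorname{rk}\rho(G)\le Nd-\dim Y_0-\dim Z.\tag{17}$$
*If all elements of $Y_0$ are constant, the same bound holds for $\rho(zGz)$.*

*Proof.* An orthonormal basis $y_\alpha$ of $Y$ satisfies $\sum y_\alpha y_\alpha^T=(U-\Lambda)^{-1}$. So the operator in (16) has the inverse $\sum y_\alpha z^{-1}y_\alpha^T$. The entries of $T$ for $\rho(G)$ are therefore the values of the dual form on the functionals $y\mapsto\langle\sigma,\partial_\tau^ay\rangle_i$ with $a\ge0$. For $\rho(zGz)$ the same holds, up to sign, with $a\ge1$.

In both cases these functionals vanish on $Y_0$. So the rank is at most the rank of the form on $Y_0^\perp$, which is the right-hand side of (17). ∎

Any isotropic subspace $\mathcal E\subset\mathcal R$ can be made part of an eigenspace of $\Omega$, with any prescribed eigenvalue $\omega$. Indeed, put $\Omega=\omega$ on $\mathcal E$, $\Omega=-\omega$ on a dual isotropic subspace, and $\Omega=0$ on the orthogonal complement of both.

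## 5. The Shortest Tails of the Third and Higher Hamiltonian Structures

**Theorem 5.** *For every homogeneous Egorov system and every constant $c$, the metric $(r^i)^2g^{ii}$ admits a tail of length $\operatorname{rank}(B^2-c)$. If the system is indecomposable, then*
$$\ell(\lambda^2)=\min_c\operatorname{rank}(B^2-c).$$

*Proof.* We have $\rho(\lambda z\lambda-cz^{-1})=\mathcal A_{\lambda^2}+(B^2-c)z^{-1}$. The rank of this operator is $\operatorname{rank}(B^2-c)$, which proves the first statement.

Every competitor in (12) has the form $A=\lambda z\lambda+a(\lambda)z^{-1}+\cdots$ with $a$ rational. For it, $T_{00}=B^2+a(U)$. Let $\tau\to\infty$ along a line. If $a(\infty)=-c$ is finite, then $T_{00}\to B^2-c$. Otherwise $T_{00}/a(\tau)\to1$. Since the rank of a matrix cannot increase in a limit, the lower bound follows. ∎

For semisimple $B$, the first statement is the theorem of [14]. Theorem 5 shows that, for an indecomposable system, their tail cannot be shortened once the eigenvalue of $B^2$ of greatest multiplicity is used. It also covers the nonsemisimple case. For example, a nonsplitting system with $N=3$ and nilpotent $B$ has $\ell(\lambda^2)=1$.

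**Theorem 6.** *For an indecomposable system, $\ell(f)$ is finite if and only if all $f_i$ are the same rational function $f$. In that case*
$$\max\{\kappa m,\ \kappa\deg f-N\}\le\ell(f)\le\kappa\deg f+C,$$
*where $C$ depends only on the system. The upper bound also holds for decomposable systems.*

*Proof.* Necessity is Theorem 2. For the lower bounds, add a constant to $f$ so that $f(\infty)\ne0$. Then $1/f$ has $\deg f$ finite poles. Apply Theorem 3 to $A$ and to $A^{-1}$, and use (11) and (12).

For the upper bound, add a linear function so that $n\ge1$. This raises the degree by at most one. Take $\varphi=1/f$ and $A=G^{-1}$. Then $d=\deg f$, and $\ell(f)\le\operatorname{rk}\rho(G)-N$ by (11).

Choose $\nu$ with large real part and with $\dim\ker(M-e^{-2\pi i\nu})=\gamma$. Let $\mathcal N$ be the space of polynomial columns $h(\tau)$ with $(Uz+B)h=\nu h$. The map $\pi$ identifies $\mathcal N$ with $K(0)$ for $q=\lambda z-\nu$. Here $\iota=0$, and the power series solutions of $\rho(q^*)$ are the single-valued columns $z^\nu\Psi$. So (13) gives $\dim\mathcal N=\gamma$. If $h\in\mathcal N$ has degree $j$, then $\nu-j$ is an eigenvalue of $B$. Hence the degrees are less than a number $J$ that depends only on the system.

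Let $\mathcal E_j\subset\mathcal R$ consist of the polynomials of degree less than $j$, and put $k=\lfloor d/2\rfloor$. The space $\mathcal E_k$ is isotropic. The space $\mathcal E_{k-1}$ is also isotropic for $\langle u,\Lambda u'\rangle$. Take $\Omega=-\nu-\frac12$ on $\mathcal E_k$.

Since $(Uz+B)z^jh=(\nu-j)z^jh$, the polynomials
$$y=\exp(-\Lambda z)(h\otimes u),\qquad h\in\mathcal N,\quad u\in\mathcal E_{k-J},$$
solve (16). They take values in $\mathbb C^N\otimes\mathcal E_{k-1}$, so they span an isotropic subspace of $Y$. Its dimension is at least $\gamma(k-J)$. The condition $\langle\sigma,y\rangle=0$ imposes at most $NJ$ linear equations. Theorem 4 now gives
$$\operatorname{rk}\rho(G)\le Nd-2\gamma(k-J)+2NJ\le\kappa d+\gamma+2(\gamma+N)J .\qquad∎$$

**Corollary 1.** *For an indecomposable system, $\ell(f)=0$ if and only if $f$ is a polynomial of degree at most $1$, or $f$ is quadratic and $B^2$ is scalar. In particular, there is no fourth independent local structure of Dubrovin–Novikov type.*

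*Proof.* Since $\kappa\ge1$, the function $f$ must be a polynomial. The solutions of $Q(f)=0$ form a Lie algebra of vector fields $f\partial_\lambda$ that contains $\partial_\lambda$ and $\lambda\partial_\lambda$. If it contained a field of degree at least $3$, it would contain all polynomial fields, contrary to Theorem 6. The quadratic case follows from Theorem 5. ∎

**Theorem 7.** *Let the system be nonsplitting and let $B$ be nonresonant. Suppose that the greatest dimension of an eigenspace of $B$ is attained at an eigenvalue $\mu\ne0$. Then this dimension is $\gamma$, and for every rational $f$*
$$\ell(f)=\begin{cases}Nm-2\gamma\lfloor m/2\rfloor,& n\le1,\\[3pt] N(m+n-1)-2\gamma\lfloor (m+n)/2\rfloor,& n\ge2.\end{cases}$$
*In particular, this holds with $\gamma=1$ whenever the nonresonant matrix $B$ has simple spectrum.*

*Proof.* The system is indecomposable, and $M$ is conjugate to $e^{2\pi iB}$. So $\gamma=\dim\ker(B-\mu)$. The eigenspaces for $\pm\mu$ have equal dimension, which gives $2\gamma\le N$. A half-odd eigenvalue would be resonant with its negative, so $-1$ is not an eigenvalue of $M$.

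Both parts of Theorem 3 therefore apply. For a skew-adjoint element whose leading coefficient has $d$ finite poles, they give the bound $Nd-2\gamma\lfloor d/2\rfloor$. For $n\le1$ we apply this to $A$, with $d=m$. For $n\ge2$ we apply it to $A^{-1}$, with $d=m+n$, and use (11). This proves the lower bounds.

For the upper bounds, take an isotropic subspace $\mathcal E\subset\mathcal R$ of dimension $\lfloor d/2\rfloor$, and let $\Omega=-\mu-\frac12$ on it. The space $Y_0=\ker(B-\mu)\otimes\mathcal E$ consists of constant solutions of (16). On it the form equals
$$(\psi^TU\psi')\langle u,u'\rangle-(\psi^T\psi')\langle u,\Lambda u'\rangle .$$
This vanishes, because $\mathcal E$ is isotropic and $\psi^T\psi'=0$ for $\mu\ne0$. So $Z=Y_0$, and the right-hand side of (17) is $Nd-2\gamma\lfloor d/2\rfloor$.

If $n\le1$, subtract the linear part of $f$ and take $\varphi=f$ and $A=zGz$. (The case $m=0$ is trivial.)

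If $n\ge2$, take $\varphi=1/f$ and $A=G^{-1}$. Now $\langle\sigma,\sigma\rangle=\lim_{\lambda\to\infty}\lambda\varphi=0$, so we can choose $\mathcal E$ to contain $\sigma$. Then $\langle\sigma,y\rangle=0$ on $Y_0$, and Theorem 4 together with (11) gives the stated value. ∎

## 6. The Whitham Equations and the Benney–Zakharov and Yajima–Oikawa–Mel'nikov Systems

In the physical examples of [14], $B$ is semisimple. It has the eigenvalues $\pm\frac12$, each of multiplicity $N'=\lfloor N/2\rfloor$, and for odd $N$ a simple eigenvalue $0$. These systems are resonant, so Theorem 7 does not apply to them. Let $R$ be the form $\psi^TU\psi'$ on $\ker(B+\frac12)$, the space of annihilators of degree $-\frac12$.

**Theorem 8.** *Let $B$ be as just described. Then*
$$\kappa=\operatorname{rank}(M+1)=N-2N'+\operatorname{rank}R.$$
*The system is indecomposable if $\kappa=1$, or if it is nonsplitting and $R$ is nondegenerate. For an indecomposable system, $\ell(f)=\kappa m$ whenever $n\le1$. If moreover $N$ is even, then for every rational $f$*
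$$\ell(f)=\kappa\big(m+\max\{n-2,0\}\big).$$

*Proof.* The solutions of (5) with monodromy $-1$ have the form $\sum_{j\ge0}\psi_jz^{j-1/2}$, where $(j-\frac12-B)\psi_j=U\psi_{j-1}$. The equations for $j=0,1$ are solvable exactly when $\psi_0$ lies in the kernel of $R$. Then $\psi_1$ contains $N'$ free parameters, and the later coefficients are determined. So $\dim\ker(M+1)=2N'-\operatorname{rank}R\ge1$. The only other possible eigenvalue of $M$ is $1$, and it is simple. This gives the formula for $\kappa$.

If $\kappa=1$, then $S+S^T$ has rank one and a nonzero diagonal. So it has no zero entries, and the system is indecomposable.

Now let $R$ be nondegenerate, and let $\Pi_\pm$ be the spectral projectors of $B$ for $\pm\frac12$. By (6), a convergent $P_I$ equals $E_I+P^{(1)}/z$, where $P^{(1)}=\Pi_-P^{(1)}\Pi_+$. Multiplying (6) for $j=0$ by $\Pi_+$ on both sides gives $\Pi_+U\Pi_-P^{(1)}=0$. Since $\Pi_+U\Pi_-$ represents $R$, we get $P^{(1)}=0$. Hence $[B,E_I]=0$, and the system splits.

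Let $n\le1$. Subtract the linear part of $f$, and take $\varphi=f$, $\Omega=0$ and $Y_0=\ker(B+\frac12)\otimes\mathcal R$. The form on $Y_0$ is $R\otimes\langle\,,\rangle$, so $\dim Z=(N'-\operatorname{rank}R)m$. Theorem 4 gives $\operatorname{rk}\rho(zGz)\le\kappa m$. Theorem 6 gives the opposite inequality for $\ell(f)$.

For even $N$ we have $B^2=\frac14$, so $Q(\lambda^2)=0$. Then $\beta_{ik}\sqrt{dr^i\,dr^k}$ is invariant under Möbius transformations close to the identity, as observed in [16]. Equations (2) and (4) are covariant if $H_i\sqrt{dr^i}$ is treated as a half-density and $f\partial_\lambda$ as a vector field. By (12), $\ell(f)$ is unchanged when the domain is shrunk, so it is invariant under these transformations.

A generic such transformation moves all $m+\max\{n-2,0\}$ poles of $f\partial_\lambda$ to finite points. Subtracting a quadratic polynomial then reduces the problem to the case $n\le1$. ∎

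For the averaged Korteweg–de Vries equation ($N$ odd) and the averaged nonlinear Schrödinger equation ($N$ even), the $r^i$ are the branch points of a hyperelliptic curve. The annihilators of degree $-\frac12$ are the values at these points of the normalized holomorphic differentials and, for even $N$, of the differential of the third kind with poles at infinity [3, Lecture 5]. Thus $\ker(B+\frac12)$ consists of the columns
$$\psi_i=p(r^i)\prod_{j\ne i}(r^i-r^j)^{-1/2},\qquad \deg p<N'.$$
By the residue theorem, $R=0$ for odd $N$ and $\operatorname{rank}R=1$ for even $N$. In both cases $\kappa=1$, and the system is indecomposable. For the averaged nonlinear Schrödinger equation, the shortest tail therefore has as many terms as the vector field $f\partial_\lambda$ has poles on the Riemann sphere.

For the Benney–Zakharov system and the Yajima–Oikawa–Mel'nikov system, the $r^i=\lambda(p_i)$ are the critical values of
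$$\lambda=p+\sum_{a=1}^{N'}\frac{\eta^a}{p+u^a}\qquad\text{and}\qquad \lambda=\frac{p^2}2+w-\sum_{a=1}^{N'}\frac{\eta^a}{p+u^a},$$
respectively. In both cases $H_i^2=1/\lambda''(p_i)$ and $\beta_{ik}=H_iH_k/(p_i-p_k)^2\ne0$ (cf. [7]). The annihilators of degree $-\frac12$ are $\psi_i^a=\partial_iu^a/H_i=-H_i/(p_i+u^a)$. Summing residues, we obtain
$$R^{ab}=\sum_i\operatorname*{res}_{p=p_i}\frac{\lambda\,dp}{(p+u^a)(p+u^b)\lambda'}=\delta^{ab}+\frac1k,$$
where $k=1$ for the first system and $k=2$ for the second. So $R$ is nondegenerate, and both systems are indecomposable, with $\kappa=N'$ and $\kappa=N'+1$, respectively. In particular, for the Benney–Zakharov system with $N'$ layers and $n\ge2$, the shortest tail of the metric $(r^i)^ng^{ii}$ has exactly $N'(n-2)$ terms.

For the two families with odd $N$, Theorems 5 and 8 give $\ell(f)$ when $f$ is quadratic or $n\le1$. For the remaining $f$ we have only the estimates of Theorem 6.
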